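\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}

\title[$\Phi$-variation by double integrals]{A short proof of the $\Phi$-variation criterion for processes with exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Basse-O'Connor and Weber for an exponentially integrable process to have paths of bounded $\Phi$-variation, under slightly weaker hypotheses. After a time change, $\Phi$ of the increment over an interval is bounded by a multiple of the length of the interval, plus the integral of one random function over the corresponding square. Summing over a partition and applying Tonelli's theorem gives the result. The same idea yields a short proof of their formula for the limiting $\Phi$-variation of Hermite processes.
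\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{sec1}

Throughout, $\Phi$ is an increasing homeomorphism of $\R_+=[0,\infty)$. For $f:[0,1]\to\R$ and a partition $\pi=\{0=t_0<\dots<t_n=1\}$, put
\[
v_\Phi(f,\pi)=\sum_{i=1}^n\Phi\big(|f(t_i)-f(t_{i-1})|\big).
\]
The $\Phi$-variation of $f$ is $\V_\Phi(f)=\sup_\pi v_\Phi(f,\pi)$. Given a pseudo-metric $d$ on $[0,1]$ and a continuous, strictly increasing $\Psi:\R_+\to\R_+$, we define in the same way
\[
\V(\Psi,d)=\sup_\pi\sum_{i=1}^n\Psi\big(d(t_{i-1},t_i)\big).
\]
This can be finite only if $\Psi(0)=0$. We use the abbreviations $\log^*x=\log(1+x)$ and $\log_2^*x=\log^*(\log^*x)$.

Taylor \cite{Taylor} found that the variation of Brownian motion is measured exactly by the function $t^2/\log_2^*(1/t)$. Gaussian processes with stationary increments were then treated by Kawada and K\^ono \cite{KK}; see also \cite[Chapter~12]{DN}. Jain and Monrad \cite{JM} dispensed with stationarity, and deduced bounded $p$-variation of a Gaussian process from a condition $\V(\Psi,d)<\infty$ on its $L^2$-distance. Basse-O'Connor and Weber \cite{BW} extended this to general pairs $(\Phi,\Psi)$, and to all real processes $X=\{X(t):t\in[0,1]\}$ such that, for some $0<\alpha<\infty$,
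\begin{equation}\label{inc}
\E\exp\Big\{\Big(\frac{|X(t)-X(s)|}{d(s,t)}\Big)^\alpha\Big\}\le 3\qquad\text{for all }s,t\in[0,1].
\end{equation}
When $d(s,t)=0$, this means that $X(s)=X(t)$ almost surely. Their criterion involves the numbers
\[
y_m=\int_0^{2^{-m}}\Big(\log^*\frac1\e\Big)^{1/\alpha}\,\Psi^{-1}(\dd\e),\qquad
z_m=\int_0^{2^{-m}}\Big(\log^*\frac{2^{-m}}\e\Big)^{1/\alpha}\,\Psi^{-1}(\dd\e),
\]
which satisfy $0<z_m\le y_m$ for $m\ge0$. We prove it in the following form.

\begin{theorem}\label{main}
Let $X$ be a separable process satisfying \eqref{inc}, let $\V(\Psi,d)<\infty$, and put $M=8\cdot3^{1/\alpha}$. Assume that there are constants $C,K>0$ and an integer $m_0\ge0$ such that $2^{-m_0}<\sup\Psi$, $y_{m_0}<\infty$ and
\begin{equation}\label{series}
\sum_{m\ge m_0}2^m\,\Phi(My_m)\,e^{-x_m^\alpha}<\infty,\qquad\text{where}\quad x_m=\frac{\Phi^{-1}(C2^{-m})}{Kz_m}.
\end{equation}
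Then $\V_\Phi(X)<\infty$ almost surely.
\end{theorem}

The conditions on $m_0$ only say that the terms of the series make sense. The main theorem of Basse-O'Connor and Weber \cite[Theorem~1.1]{BW} has the same conclusion. It assumes \eqref{series} for \emph{every} $M>0$, with $m_0=0$ and with $K$ equal to a certain constant $K_\alpha$. It is therefore contained in Theorem~\ref{main}, whatever the value of $K_\alpha$. As in \cite{BW}, no convexity or doubling property is asked of $\Phi$ or $\Psi$, and $d$ may be discontinuous.

As an example, take $\Psi(t)=t^p$ and $\Phi(t)=t^p(\log_2^*(1/t))^{-p/\alpha}$. Then $2^m\Phi(My_m)=O(m^{p/\alpha})$ and $x_m^\alpha\sim c\,C^{\alpha/p}\log m$ with $c>0$ independent of $C$. Hence \eqref{series} holds for large $C$.

\smallskip
In the case of Hermite processes, a finer statement is available. Let $\Pi_\delta$ be the set of partitions of mesh at most $\delta$, and define the limiting $\Phi$-variation by
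\[
\V^*_\Phi(f)=\lim_{\delta\to0}\ \sup_{\pi\in\Pi_\delta}v_\Phi(f,\pi).
\]
Write $I_q$ for the multiple Wiener--It\^o integral of order $q\ge1$ with respect to a white noise $W$ on $\R$. The Hermite process of order $q$ and index $H\in(1/2,1)$ is the continuous version of $X(t)=I_q(Q_t)$, where $c_0>0$ and
\[
Q_t(u_1,\dots,u_q)=c_0\int_0^t\prod_{i=1}^q(v-u_i)_+^{-(1/2+(1-H)/q)}\,\dd v .
\]
The kernel $Q=Q_1$ is a non-negative, non-zero element of $L^2(\R^q)$. Consequently
\[
\varsigma=\sup\big\{|\langle Q,\xi^{\otimes q}\rangle|:\ \xi\in L^2(\R),\ \|\xi\|_2=1\big\}
\qquad\text{and}\qquad\sigma=(2^{q/2}\varsigma)^{1/H}
\]
are positive and finite. The next statement is \cite[Theorem~1.3]{BW}.

\begin{theorem}\label{hermite}
Let $X$ be the Hermite process of order $q$ and index $H$, and let
\[
\Phi(t)=t^{1/H}(\log_2^*(1/t))^{-q/(2H)},\qquad t>0.
\]
Then, almost surely, $\sigma=\V_\Phi^*(X)\le\V_\Phi(X)<\infty$, and $\V_{\tilde\Phi}(X)=\infty$ for every $\tilde\Phi:\R_+\to\R_+$ such that $\tilde\Phi(x)/\Phi(x)\to\infty$ as $x\to0$.
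\end{theorem}

Let us compare the proofs. The argument of \cite{BW} follows Taylor's scheme. It first establishes a modulus of continuity in the Orlicz quasi-norm, by metric entropy. It then estimates covering numbers and oscillation tails for dyadic blocks. Finally it sorts the exceptional intervals of a partition by scale and counts them against the exceptional blocks. We replace these steps by one pathwise inequality,
\begin{equation}\label{idea}
\Phi\big(|X(t)-X(s)|\big)\le C'|J|+\iint_{J\times J}w(u-v)\,G(u,v)\,\dd u\,\dd v .
\end{equation}
Here $J$ is the interval $[s,t]$ after a time change, $G$ is the exponential of a normalized increment, so that $\E G\le3$, and $\int w$ is a constant multiple of the series \eqref{series}. The squares belonging to a partition do not overlap, so nothing has to be counted. The only probabilistic tools are Tonelli's theorem and Markov's inequality.

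For Theorem~\ref{hermite}, the proof in \cite{BW} also uses a two-sided law of the iterated logarithm, derived from Borell's large deviation theorem for chaos processes \cite{Borell}, and an adaptation of the functional law of Mori and Oodaira \cite{MO}. Here the upper bound comes from \eqref{idea} and the tail of the single variable $X(1)$. The lower bound comes from one sequence of independent Gaussian variables.

Several ideas are borrowed. The distinction between ordinary and exceptional intervals, and the use of Vitali's theorem for the lower bound, appear in \cite{Taylor}. The time change is that of \cite{JM,BW}. Lemma~\ref{grr} is a variant of the inequality of Garsia, Rodemich and Rumsey \cite{GRR}. In its proof we use medians rather than means to avoid convexity, a familiar device in real analysis (see e.g.\ \cite{Str}). The closest precedent for \eqref{idea} is the work of Friz and Victoir \cite{FV06}. They embed fractional Sobolev spaces into $p$-variation spaces by applying the inequality of \cite{GRR} on each interval of a partition and adding up the double integrals.

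For sub-Gaussian increments of size $|t-s|^{1/p}$, Friz and Oberhauser \cite[Section~3]{FO} obtain the modulus of continuity from \cite{GRR}. They remark that this method has no obvious extension to generalized variation, for which they use Taylor's counting; see also \cite[Appendix~A]{FV10}. Holden and Yuan \cite{HY} extend the results of that appendix to more general moment conditions. They also point out that bounded variation amounts to a modulus of continuity in a suitable parametrization, and \eqref{idea} can be read in this way.

Section~\ref{sec2} contains the proof of Theorem~\ref{main}, and Section~\ref{sec3} that of Theorem~\ref{hermite}. No result of \cite{BW} is used.

\section{Proof of Theorem~\ref{main}.}\label{sec2}

\subsection{Preliminaries.}\label{pre}
This subsection is deterministic. Let $\Psi$ be continuous and strictly increasing with $\Psi(0)=0$, and put $\Psi^{-1}(x)=\infty$ for $x\ge\sup\Psi$. Let $D\subset\R$ be non-empty and compact, and let $f:D\to\R$ be continuous.

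For $u\in\R$, let $\tau u$ be the point of $D$ nearest to $u$, the smaller one if there are two. The map $\tau$ is monotone, hence measurable. If $a,b\in D$ and $a\le u\le b$, then
\begin{equation}\label{near}
0\le\tau u-a\le2(u-a),\qquad 0\le b-\tau u\le2(b-u).
\end{equation}
For $u,v\in\R$ and an interval $J$, define
\begin{equation}\label{defG}
G(u,v)=\exp\Big\{\Big(\frac{|f(\tau u)-f(\tau v)|}{\Psi^{-1}(|\tau u-\tau v|)}\Big)^\alpha\Big\},\qquad B(J)=\iint_{J\times J}G(u,v)\,\dd u\,\dd v,
\end{equation}
with $G(u,v)=1$ if $\tau u=\tau v$. Since $G\ge1$, we have $B(J)\ge|J|^2$.

\begin{lemma}\label{grr}
Let $J=[a,b]$, where $a<b$ are points of $D$. Assume that $\rho=\Psi^{-1}(b-a)$ and $B(J)$ are finite, and put
\[
g(r)=\Big(\log\frac{16B(J)}{\Psi(r)^2}\Big)^{1/\alpha},\qquad0<r\le\rho .
\]
Then
\begin{equation}\label{grr1}
|f(b)-f(a)|\le8\int_0^\rho g(r)\,\dd r .
\end{equation}
More precisely, for every $0<r_0\le\rho$,
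\begin{equation}\label{grr2}
|f(b)-f(a)|\le\rho\,g(r_0)+8\int_0^{r_0/2}g(r)\,\dd r .
\end{equation}
\end{lemma}

\begin{proof}
For an interval $A\subset J$, let $\mu(A)$ be a median of $f\circ\tau$ on $A$ with respect to Lebesgue measure. Let $A,A'\subset J$ be intervals of length at least $\Psi(r)/2$, and suppose that $\tau(A\cup A')$ has diameter at most $\Psi(\bar r)$. We claim that
\begin{equation}\label{median}
|\mu(A)-\mu(A')|\le\bar r\,g(r).
\end{equation}
We may assume that $\Delta=\mu(A)-\mu(A')>0$. The pairs $(u,v)\in A\times A'$ with $f(\tau u)\ge\mu(A)$ and $f(\tau v)\le\mu(A')$ fill at least a quarter of $A\times A'$. For these pairs $G(u,v)\ge e^{(\Delta/\bar r)^\alpha}$. Hence $B(J)\ge\frac1{16}\Psi(r)^2e^{(\Delta/\bar r)^\alpha}$, which is \eqref{median}.

Now put
\[
r_n=2^{-n}r_0,\qquad A_n=[a,a+\tfrac12\Psi(r_n)],\qquad A_n'=[b-\tfrac12\Psi(r_n),b].
\]
By \eqref{near}, $\tau(J)\subset J$, $\tau(A_n)\subset[a,a+\Psi(r_n)]$ and $\tau(A_n')\subset[b-\Psi(r_n),b]$. Since $f$ is continuous, $\mu(A_n)\to f(a)$ and $\mu(A_n')\to f(b)$. Applying \eqref{median} to the pairs $(A_0,A_0')$, $(A_n,A_{n+1})$ and $(A_n',A_{n+1}')$, we get
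\[
|f(b)-f(a)|\le\rho\,g(r_0)+2\sum_{n\ge0}r_n\,g(r_{n+1}).
\]
As $g$ is decreasing, $r_ng(r_{n+1})\le4\int_{r_{n+2}}^{r_{n+1}}g$, and \eqref{grr2} follows. For \eqref{grr1}, take $r_0=\rho$ and use $\rho\,g(\rho)\le2\int_{\rho/2}^\rho g$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
Separability means that there is a countable set $S\subset[0,1]$ with the following property: almost surely, each $t\in[0,1]$ is the limit of a sequence $s_k\in S$ along which $X(s_k)\to X(t)$.

Let $F(t)$ be the sum of $t$ and the $\Psi$-variation of $d$ on $[0,t]$. Then $F$ is strictly increasing, $F(0)=0$, $L:=F(1)<\infty$, and
\begin{equation}\label{clock}
\Psi(d(s,t))\le F(t)-F(s),\qquad0\le s<t\le1 .
\end{equation}
Fix an integer $N\ge2$ with $8(4/N)^{1/\alpha}\le K$, and define
\[
w(x)=(4e)^{N+1}\sum_{m\ge m_0}4^m\,\Phi(My_m)\,e^{-x_m^\alpha}\,\mathbf 1_{\{|x|\le2^{-m}\}},\qquad x\in\R.
\]
Assumption \eqref{series} says exactly that $w\in L^1(\R)$.

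Let $0<\delta\le2^{-m_0-N}$, and let $T$ be a non-empty finite subset of $S$. Define $G$ and $B$ by \eqref{defG}, with $D=F(T)$ and $f(F(t))=X(t)$. By \eqref{inc} and \eqref{clock}, $\E G(u,v)\le3$ for all $u,v$. So, by Markov's inequality, the event
\[
\Omega_T=\big\{16B([0,L])\le1/\delta\big\}
\]
has probability at least $1-48L^2\delta$.

\smallskip
\emph{The pathwise inequality.} Let $s<t$ be points of $T$, put $J=[F(s),F(t)]$, and assume that $h:=|J|\le\delta$. We show that on $\Omega_T$,
\begin{equation}\label{key}
\Phi\big(|X(t)-X(s)|\big)\le2^{N+1}Ch+\iint_{J\times J}w(u-v)\,G(u,v)\,\dd u\,\dd v .
\end{equation}
Choose $m\ge m_0$ with $2^{-m-N-1}<h\le2^{-m-N}$. In both cases below we apply \eqref{grr1}. There $r$ ranges over $(0,\Psi^{-1}(h)]$, and the substitution $\e=\Psi(r)$ produces the integrals $z_m$ and $y_m$.

\smallskip
\emph{Case 1: $B(J)\le h^2e^{x_m^\alpha-N}$.} Since $B(J)\ge h^2$, this forces $x_m^\alpha\ge N$. Also $\ell(r):=\log^*(2^{-m}/\Psi(r))\ge N\log2\ge N/2$. Using $4h\le2^{-m}$, we obtain
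\[
\log\frac{16B(J)}{\Psi(r)^2}\le x_m^\alpha+2\ell(r)\le\frac4N\,x_m^\alpha\,\ell(r).
\]
Therefore
\[
|X(t)-X(s)|\le8(4/N)^{1/\alpha}x_mz_m\le Kx_mz_m=\Phi^{-1}(C2^{-m}),
\]
and the left side of \eqref{key} is at most $C2^{-m}\le2^{N+1}Ch$.

\smallskip
\emph{Case 2: $B(J)>h^2e^{x_m^\alpha-N}$.} On $\Omega_T$ we have $16B(J)\le1/\delta\le1/\Psi(r)$, so that
\[
\log\frac{16B(J)}{\Psi(r)^2}\le3\log^*\frac1{\Psi(r)} .
\]
Therefore $|X(t)-X(s)|\le My_m$, and
\[
\Phi\big(|X(t)-X(s)|\big)\le\Phi(My_m)\,\frac{B(J)}{h^2e^{x_m^\alpha-N}}
\le(4e)^{N+1}4^m\,\Phi(My_m)\,e^{-x_m^\alpha}B(J).
\]
The last expression is at most the integral in \eqref{key}, because $|u-v|\le2^{-m}$ on $J\times J$. This proves \eqref{key}.

\smallskip
\emph{Summation.} Call a pair $s<t$ short if $F(t)-F(s)\le\delta$. For $A\subset S$, let
\[
V_\delta(A)=\sup\sum_{i:\ (t_{i-1},t_i)\text{ short}}\Phi\big(|X(t_i)-X(t_{i-1})|\big),
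\]
the supremum being over all finite increasing sequences $(t_i)$ in $A$. The intervals $[F(t_{i-1}),F(t_i)]$ have disjoint interiors. Hence \eqref{key} gives, on $\Omega_T$,
\[
V_\delta(T)\le2^{N+1}CL+\iint_{[0,L]^2}w(u-v)\,G(u,v)\,\dd u\,\dd v .
\]
By Tonelli's theorem, the right side has expectation at most $c=2^{N+1}CL+3L\|w\|_1$, which does not depend on $T$. Thus $\P(V_\delta(T)>R)\le48L^2\delta+c/R$ for all $R>0$. Letting $T$ increase to $S$ and then $R\to\infty$, we find
\[
\P\big(V_\delta(S)=\infty\big)\le48L^2\delta .
\]

Suppose that $V_\delta(S)<\infty$. Then $X$ is bounded on each of the finitely many sets $S\cap\{j\delta\le F\le(j+1)\delta\}$, hence on $S$. In an increasing sequence, at most $L/\delta$ consecutive pairs fail to be short. By separability and the continuity of $\Phi$, it follows that, outside a null set,
\[
\V_\Phi(X)\le V_\delta(S)+\frac L\delta\,\Phi\Big(2\sup_{S}|X|\Big)<\infty .
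\]
So $\P(\V_\Phi(X)=\infty)\le48L^2\delta$. Since $\delta$ is arbitrarily small, the theorem is proved. \qed

\section{Proof of Theorem~\ref{hermite}.}\label{sec3}

We use two standard facts on multiple integrals; see \cite[Chapters~3, 5 and~7]{Janson}.
\begin{enumerate}
\item[(a)] Let $(e_j)$ be an orthonormal basis of $L^2(\R)$ and $Z_j=W(e_j)$. Then $I_q(e_{i_1}\otimes\dots\otimes e_{i_q})=\prod_j\mathrm{He}_{k_j}(Z_j)$, where $\mathrm{He}_k$ is the monic Hermite polynomial of degree $k$, and $k_j$ is the number of indices equal to $j$. Moreover, $I_q$ is linear and continuous from $L^2(\R^q)$ to $L^2(\P)$.
\item[(b)] (Hypercontractivity.) If $Y$ is a multiple integral of order $q$ and $r\ge2$, then $\|Y\|_r\le(r-1)^{q/2}\|Y\|_2$.
\end{enumerate}
The map $U_{t,h}\xi(u)=h^{-1/2}\xi((u-t)/h)$ is unitary on $L^2(\R)$, and a change of variables gives $Q_{t+h}-Q_t=h^HU_{t,h}^{\otimes q}Q$. Hence, for $0\le t<t+h\le1$ and $\xi\in L^2(\R)$,
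\begin{equation}\label{scale}
\Big(\frac{X(t+h)-X(t)}{h^H},\ W(U_{t,h}\xi)\Big)\stackrel{\mathcal D}{=}\big(X(1),W(\xi)\big).
\end{equation}
Put $\alpha=2/q$, so that $\Phi(t)=t^{1/H}(\log_2^*(1/t))^{-1/(\alpha H)}$. For every $c>0$,
\begin{equation}\label{inverse}
\Phi\Big(c\,h^H\big(\log\log(1/h)\big)^{1/\alpha}\Big)\sim c^{1/H}h\qquad\text{as }h\to0 .
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{hermite}.}
The first step uses nothing about Hermite processes, and is valid for all $\alpha,H>0$ with $\Phi$ as just written.

\begin{proposition}\label{upper}
Let $Y$ be a continuous process on $[0,1]$, and let $\kappa>0$ be such that
\[
\sup_{s\ne t}\E\exp\Big\{\Big(\frac{|Y(t)-Y(s)|}{\kappa|t-s|^H}\Big)^\alpha\Big\}<\infty .
\]
Then $\V_\Phi^*(Y)\le\kappa^{1/H}$ almost surely.
\end{proposition}

\begin{proof}
Define $G$ and $B$ by \eqref{defG}, with $D=[0,1]$, $f=Y$ and $\Psi^{-1}(h)=\kappa h^H$. Fix $\lambda>1$. The function $w(x)=x^{-1}(\log(1/x))^{-\lambda}$ is decreasing and integrable on $(0,e^{-\lambda})$. Since $\E G$ is bounded on $[0,1]^2$, Tonelli's theorem and dominated convergence show that, almost surely, $B([0,1])<\infty$ and
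\begin{equation}\label{vanish}
\lim_{\delta\to0}\iint_{[0,1]^2\cap\{|u-v|\le\delta\}}w(|u-v|)\,G(u,v)\,\dd u\,\dd v=0 .
\end{equation}
We fix such a path.

Choose $\theta\in(0,1)$ with $1+4\theta<\lambda$. For $J=[s,t]$, put $h=t-s$ and $\beta=B(J)/h^2\ge1$. By \eqref{grr2} with $r_0=\theta\rho$, we have $|Y(t)-Y(s)|\le\kappa h^H\Lambda(\beta)$, where
\[
\Lambda(\beta)=\big(\log(16\beta\theta^{-2/H})\big)^{1/\alpha}+8\int_0^{\theta/2}\big(\log(16\beta x^{-2/H})\big)^{1/\alpha}\,\dd x .
\]
The function $\Lambda$ is increasing, and $\Lambda(\beta)\sim(1+4\theta)(\log\beta)^{1/\alpha}$ as $\beta\to\infty$ by dominated convergence. So $\Lambda(\beta)\le\lambda(\log\beta)^{1/\alpha}$ for large $\beta$.

Let $\ell=\log(1/h)$. The following estimates hold for all $J$ shorter than a threshold that depends only on $\lambda$, $\theta$ and the path. If $\beta\le\ell^{\lambda^2}$, then $|Y(t)-Y(s)|\le\lambda^{1+2/\alpha}\kappa h^H(\log\ell)^{1/\alpha}$, and \eqref{inverse} yields
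\[
\Phi\big(|Y(t)-Y(s)|\big)\le c_\lambda h,\qquad c_\lambda=\lambda\,(\lambda^{1+2/\alpha}\kappa)^{1/H}.
\]
If $\beta>\ell^{\lambda^2}$, then $\beta$ is large. Since $\Phi(x)\le x^{1/H}$ near $0$ and $Y$ is uniformly continuous,
\[
\Phi\big(|Y(t)-Y(s)|\big)\le(\lambda\kappa)^{1/H}h\,(\log\beta)^{1/(\alpha H)}\le h\beta^{1-1/\lambda}\le h\beta\ell^{-\lambda}=w(h)B(J).
\]
As $w$ is decreasing, in both cases
\[
\Phi\big(|Y(t)-Y(s)|\big)\le c_\lambda h+\iint_{J\times J}w(|u-v|)\,G(u,v)\,\dd u\,\dd v .
\]
Summing over $\pi\in\Pi_\delta$ and using \eqref{vanish}, we get $\V_\Phi^*(Y)\le c_\lambda$. Now let $\lambda$ decrease to $1$ along a sequence.
\end{proof}

The next lemma is a scalar case of Borell's tail estimate \cite{Borell}. We include the usual proof by finite-dimensional approximation.

\begin{lemma}\label{tail}
If $\kappa>2^{q/2}\varsigma$, then $\E\exp\{(|X(1)|/\kappa)^{2/q}\}<\infty$.
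\end{lemma}

\begin{proof}
Choose $\e>0$ with $\kappa_1:=2^{q/2}(\varsigma+2\e)<\kappa$. Expand $Q$ in the basis $e_{i_1}\otimes\dots\otimes e_{i_q}$, and write $X(1)=P+R$, where $P$ collects the terms with all indices at most $n$. Take $n$ so large that $\|R\|_2\le\e/e$.

By (a), $P$ is a polynomial of degree at most $q$ in $Z=(Z_1,\dots,Z_n)$, and its homogeneous part of degree $q$ is $\langle Q,(\sum_{j\le n}Z_je_j)^{\otimes q}\rangle$. Hence $|P|\le(\varsigma+\e)|Z|^q+c$ for a constant $c$. By (b) and Markov's inequality with exponent $x^2$, we have $\P(|R|>\e x^q)\le e^{-x^2}$ for $x\ge2$. Therefore, as $x\to\infty$,
\[
\P\big(|X(1)|>(\varsigma+2\e)x^q+c\big)\le\P(|Z|>x)+e^{-x^2}=e^{-(1+o(1))x^2/2}.
\]
Thus $\P(|X(1)|>y)\le\exp\{-(1+o(1))(y/\kappa_1)^{2/q}\}$ as $y\to\infty$, and the lemma follows.
\end{proof}

By \eqref{scale} and Lemma~\ref{tail}, Proposition~\ref{upper} applies to $X$ with any $\kappa>2^{q/2}\varsigma$. Hence $\V_\Phi^*(X)\le\sigma$ almost surely.

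\subsection{Proof of the lower bound in Theorem~\ref{hermite}.}

\begin{lemma}\label{lil}
For each $t\in[0,1)$, almost surely,
\[
\limsup_{h\downarrow0}\frac{\Phi(|X(t+h)-X(t)|)}h\ge\sigma .
\]
\end{lemma}

\begin{proof}
Let $0<\e<\varsigma/2$. By density, there are $\gamma\in(0,1)$ and a unit vector $\xi\in L^2(\R)$, vanishing outside $\{\gamma<|u|\le1/\gamma\}$, such that $\eta=\langle Q,\xi^{\otimes q}\rangle$ satisfies $|\eta|>\varsigma-\e$. Put $\zeta=W(\xi)$.

Apply (a) to a basis with $e_1=\xi$, and group the terms of $X(1)$ according to the value of $k_1$. This gives $X(1)=\eta\zeta^q+\sum_{j<q}\zeta^jY_j$, where $(Y_j)$ is square integrable and independent of $\zeta$. By Chebyshev's inequality, applied conditionally on $\zeta$, there is a constant $c$ such that
\begin{equation}\label{cheb}
\P\big(\zeta>b,\ |X(1)-\eta\zeta^q|>\e\zeta^q\big)\le c\,b^{-2}\,\P(\zeta>b),\qquad b\ge1 .
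\end{equation}

For $n$ large, put
\[
h_n=\gamma^{2n},\qquad X_n=\frac{X(t+h_n)-X(t)}{h_n^H},\qquad\zeta_n=W(U_{t,h_n}\xi),\qquad b_n=\sqrt{2\log n}.
\]
The functions $U_{t,h_n}\xi$ live on disjoint sets, so the $\zeta_n$ are independent standard normal variables. The probability $\P(\zeta_n>b_n)$ is of order $n^{-1}(\log n)^{-1/2}$, which is not summable. Hence, almost surely, $\zeta_n>b_n$ infinitely often.

On the other hand, by \eqref{scale} and \eqref{cheb}, the events $\{\zeta_n>b_n,\ |X_n-\eta\zeta_n^q|>\e\zeta_n^q\}$ have probability $O(n^{-1}(\log n)^{-3/2})$, so only finitely many of them occur. Consequently, almost surely,
\[
|X_n|\ge(\varsigma-2\e)(2\log n)^{q/2}\qquad\text{infinitely often}.
\]
Since $\log n\sim\log\log(1/h_n)$, it follows from \eqref{inverse} that the upper limit in the lemma is at least $(2^{q/2}(\varsigma-2\e))^{1/H}$. Let $\e\to0$.
\end{proof}

By Fubini's theorem, almost every path satisfies the inequality of Lemma~\ref{lil} at almost every $t$. Fix such a path, and let $\e,\delta\in(0,1)$. The intervals $[t,t+h]\subset[0,1]$ with
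\[
0<h\le\delta,\qquad\Phi(|X(t+h)-X(t)|)\ge(1-\e)\sigma h
\]
cover almost all of $[0,1]$ in the sense of Vitali. By Vitali's covering theorem, some finite disjoint family of them has total length at least $1-\e$. Completing this family to a partition $\pi\in\Pi_\delta$, we get $v_\Phi(X,\pi)\ge(1-\e)^2\sigma$. Hence $\V_\Phi^*(X)\ge\sigma$ almost surely.

\subsection{Proof of the remaining parts of Theorem~\ref{hermite}.}
Fix a continuous path with $\V^*_\Phi(X)=\sigma$. Clearly $\V_\Phi(X)\ge\sigma$. Choose $\delta$ such that $v_\Phi(X,\pi)\le\sigma+1$ for all $\pi\in\Pi_\delta$. In an arbitrary partition, the intervals of length at most $\delta$ form part of a partition in $\Pi_\delta$, and there are at most $1/\delta$ other intervals. So
\[
\V_\Phi(X)\le\sigma+1+\delta^{-1}\Phi\big(2\sup|X|\big)<\infty .
\]
Finally, suppose that $\tilde\Phi(x)/\Phi(x)\to\infty$ as $x\to0$, and let $R>0$. By uniform continuity, $v_{\tilde\Phi}(X,\pi)\ge R\,v_\Phi(X,\pi)$ for all partitions $\pi$ of sufficiently small mesh. Thus $\V_{\tilde\Phi}(X)\ge R\sigma$ for every $R$, and $\V_{\tilde\Phi}(X)=\infty$. \qed

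\begin{thebibliography}{99}

\bibitem{BW} A.~Basse-O'Connor and M.~Weber, \emph{On the $\Phi$-variation of stochastic processes with exponential moments}, arXiv:1507.00605 (2015).

\bibitem{Borell} C.~Borell, \emph{Tail probabilities in Gauss space}, in: Vector Space Measures and Applications I, Lecture Notes in Math.\ 644, Springer, 1978.

\bibitem{DN} R.~M.~Dudley and R.~Norvai\v sa, \emph{Concrete Functional Calculus}, Springer, 2011.

\bibitem{FO} P.~Friz and H.~Oberhauser, \emph{Isoperimetry and rough path regularity}, arXiv:0711.0163 (2007).

\bibitem{FV06} P.~Friz and N.~Victoir, \emph{A variation embedding theorem and applications}, J. Funct. Anal.\ \textbf{239} (2006), 631--637.

\bibitem{FV10} P.~Friz and N.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GRR} A.~M.~Garsia, E.~Rodemich and H.~Rumsey, Jr., \emph{A real variable lemma and the continuity of paths of some Gaussian processes}, Indiana Univ. Math. J.\ \textbf{20} (1970/71), 565--578.

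\bibitem{HY} N.~Holden and Y.~Yuan, \emph{Regularity of the Schramm--Loewner evolution: up-to-constant variation and modulus of continuity}, arXiv:2211.15609 (2022).

\bibitem{JM} N.~C.~Jain and D.~Monrad, \emph{Gaussian measures in $B_p$}, Ann. Probab.\ \textbf{11} (1983), 46--57.

\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KK} T.~Kawada and N.~K\^ono, \emph{On the variation of Gaussian processes}, in: Proceedings of the Second Japan--USSR Symposium on Probability Theory, Lecture Notes in Math.\ 330, Springer, 1973.

\bibitem{MO} T.~Mori and H.~Oodaira, \emph{The law of the iterated logarithm for self-similar processes represented by multiple Wiener integrals}, Probab. Theory Related Fields \textbf{71} (1986), 367--391.

\bibitem{Str} J.-O.~Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J.\ \textbf{28} (1979), 511--544.

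\bibitem{Taylor} S.~J.~Taylor, \emph{Exact asymptotic estimates of Brownian path variation}, Duke Math. J.\ \textbf{39} (1972), 219--241.

\end{thebibliography}

\end{document}
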